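\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{prop}{{\sc Proposition}}
\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{cor}{{\sc Corollary}}
\newtheorem{defn}{{\sc Definition}}
\newtheorem{example}{{\sc Example}}
\newtheorem{fact}{{\sc Fact}}

\newenvironment{proof}{\noindent {\bf \sl Proof\/}:\enspace}
{\hfill $\blacksquare{}$ \vspace{12pt}}
\newcommand{\step}[1]{\medskip \noindent {\sc #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{{\sc Roberts' Theorem with Concave Valuations: \\ An Induced Social Welfare Function Approach}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study dominant strategy implementation when alternatives are points of a Euclidean space, such as bundles of divisible public goods, utilities are quasi-linear in money, and valuations are concave. We show that an implementable social choice function whose range is not contained in a line must be an affine maximizer. This holds on every domain of continuous valuations that includes the strictly concave quadratics, and it requires no continuity or neutrality of the social choice function. It contains Roberts' theorem, and it is the counterpart with transfers of Zhou's dictatorship theorem for public good economies. When valuations must also be increasing, or their slopes are confined to open intervals, we show that implementability and unanimity force weighted welfare maximization as soon as there are two goods. Both proofs extract a social welfare function from the social choice function, by shifting the valuations of all agents together.
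\end{abstract}

\newpage

\section{Introduction}

Without money, a strategy-proof rule on an unrestricted domain is dictatorial once it has three outcomes \cite{Gibbard73,Satter75}. Economic models seldom have unrestricted domains. In the theory of public goods, an alternative is a vector of quantities and preferences are continuous and convex. Barber\`{a} and Peleg \cite{BP90} showed that continuity offers no escape from dictatorship. Convexity offers one when there is a single good, in the form of median rules \cite{Moulin80}. Zhou \cite{Zhou91} showed that this is the only case: if the range has dimension at least two, dictatorship returns, even for quadratic preferences.

With money and quasi-linear utilities, efficient decisions can be implemented \cite{Vickrey61,Clarke71,Groves73}. Roberts \cite{Roberts79} proved that little else can be. If there are finitely many alternatives and valuations are unrestricted, every implementable social choice function with at least three outcomes is an {\em affine maximizer}: it maximizes a weighted sum of valuations, less a fixed penalty attached to each alternative.

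Much of the classical work on these mechanisms concerns divisible public goods with concave or quadratic valuations \cite{GL75,Holmstrom79,Walker80}. That work takes efficiency as given and asks about transfers. Roberts' theorem does not say which other decision rules are available there, because concavity is a domain restriction. To our knowledge, the analogue of Zhou's question has remained open:

\medskip
\noindent {\em With two or more divisible public goods and concave valuations, is every implementable social choice function an affine maximizer?}
\medskip

Roberts' theorem has been reproved \cite{Lavi09,Dobzinski09,Jehiel08} and extended in several directions. For finitely many alternatives, Mishra and Sen \cite{MS12} treat neutral social choice functions on open interval domains, Nath and Sen \cite{NS15} treat selfish valuations, and Ma, Meir and Parkes \cite{MMP18} treat certain non-quasi-linear utilities. The closest result to ours is due to Carbajal, McLennan and Tourky \cite{CMT13}. They allow infinitely many alternatives, and cover the domains of all continuous, all piecewise linear, and all smooth valuations. Their domain condition is built on the possibility of elevating a pair of alternatives above the others. Concavity removes this possibility, since a concave function that is high at two points is high on the segment between them.

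\subsection{Our Contribution}

We answer the question with two characterizations. Theorem \ref{theo:main} allows an arbitrary set of alternatives in $\R^d$, and arbitrary domains of continuous valuations that include the strictly concave quadratics. It states that every implementable social choice function whose range is not contained in a line is an affine maximizer. The range condition cannot be dropped. The theorem covers concave, strictly concave, smooth concave and quadratic valuations, and Roberts' theorem is a special case. One consequence is that no anonymous mechanism with such a range can balance the budget.

Theorem \ref{theo:interval} concerns concave valuations whose marginal values are confined to open intervals. A leading case is that of increasing valuations with a linear cost of production. Here the range condition is no longer enough. We show that, with at least two goods, every implementable and unanimous social choice function is a weighted welfare maximizer.

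Our method develops the idea of Mishra and Sen \cite{MS12}. They show that a social choice function induces a social welfare ordering satisfying binary independence, represent that ordering linearly, and reduce the general case to the neutral one by translating the utility vectors. Their ordering is read off from profiles at which two alternatives compete directly. In our setting such profiles need not exist: the efficient rule for strictly concave valuations on a convex set never faces a tie. We therefore obtain the ordering differently.

\begin{itemize}
\item[S1] We regard a translation common to all agents as the report of a single fictitious agent, and prove that the social choice function is implementable for this agent. His price schedule defines a social welfare function at every profile.

\item[S2] We show that the social comparison of two alternatives depends only on the valuations along the segment joining them. A third alternative off the line then shows that only the endpoints matter. This is binary independence.

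\item[S3] After a translation, the comparison is neutral, additive and monotone. Hence it is given by a weighted sum.
\end{itemize}

Step S1 is the main new ingredient. It uses the characterization of implementability by monotonicity and vanishing loop integrals \cite{Rochet87,JMS99,AK14}. Some such use of integrability is unavoidable. The arguments of \cite{MS12} need only a monotonicity condition, and Example \ref{ex:rot} shows that on concave domains monotonicity does not suffice. The use of triples of alternatives to obtain additivity in S3 goes back to \cite{Roberts79}.

\section{Affine Maximizers in Public Good Economies}

Let $N=\{1,\ldots,n\}$ be the set of agents, and let $A \subseteq \R^d$ be the set of alternatives. We do not assume that $A$ is convex, closed or bounded. The type of agent $i$ is a continuous valuation $v_i:A \rightarrow \R$, drawn from a type space $V_i$. We often specify a type as a function on $\R^d$; only its values on $A$ affect utility.

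For a profile $v=(v_1,\ldots,v_n)$, the {\bf utility vector} of $a$ is $v(a)=(v_1(a),\ldots,v_n(a))$. For a single function $u$ we write
\begin{align*}
v+u &= (v_1+u,\ldots,v_n+u).
\end{align*}
We also write $q_a(x)=|x-a|^2$, $r_a(x)=|x-a|$, and $\one=(1,\ldots,1) \in \R^n$. A {\bf weight vector} is a $\lambda \in \R^n_+$ with $\sum_i \lambda_i=1$.

Let $\Q$ be the set of strictly concave quadratic polynomials on $\R^d$. It is an open convex cone in the finite-dimensional space of polynomials of degree at most two.\footnote{If types are normalized, say to vanish at a status quo, we extend the mechanism by letting it ignore additive constants.}

\begin{defn}
A social choice function $f:V_1 \times \cdots \times V_n \rightarrow A$ is {\bf implementable} if there are transfers $p_1,\ldots,p_n$ such that, for all $i$, $v$ and $v_i'$,
\begin{align*}
v_i(f(v))+p_i(v) &\ge v_i(f(v_i',v_{-i}))+p_i(v_i',v_{-i}).
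\end{align*}
\end{defn}

\begin{defn}
A social choice function $f$ is an {\bf affine maximizer} if there are a weight vector $\lambda$ and a function $\kappa:A \rightarrow \R \cup \{+\infty\}$, finite on the range of $f$, such that for all $v$,
\begin{align*}
f(v) &\in \arg\max_{a \in A} \big[ \lambda \cdot v(a)-\kappa(a) \big].
\end{align*}
If $\kappa$ can be taken to be zero, $f$ is a {\bf weighted welfare maximizer}.
\end{defn}

An affine maximizer whose tie-breaking ignores the agents of weight zero is implementable by weighted Groves transfers. Our concern is the converse. We need two standard tools. The first is obtained by adding two incentive constraints.

\begin{lemma}[Weak Monotonicity]\label{lem:wm}
Let $f$ be implementable. If $v'$ differs from $v$ only in the type of agent $i$, and $w=v_i'-v_i$, then $w(f(v')) \ge w(f(v))$.
\end{lemma}

Changing one agent at a time gives {\bf positive association of differences (PAD)}: if $f(v)=a$ and $a$ is the unique maximizer on $A$ of each $v_i'-v_i$, then $f(v')=a$.

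The second tool is the envelope formula. It expresses a convex function of one variable as the integral of its subgradients.

\begin{fact}\label{fact:env}
Let $D$ be a convex set of functions. Suppose $x:D \rightarrow A$ and $U:D \rightarrow \R$ satisfy
\begin{align}\label{eq:sub}
U(u') &\ge U(u)+(u'-u)(x(u)) \qquad \forall~u,u' \in D.
\end{align}
Then $U(u+w)-U(u)=\int_0^1 w(x(u+tw))\,dt$ whenever $u,u+w \in D$, and the integrand is non-decreasing. In particular, $x$ determines $U$ up to a constant.
\end{fact}

For fixed $v_{-i}$, the utility of a truthful agent $i$ satisfies (\ref{eq:sub}) with $x=f(\cdot,v_{-i})$.

\subsection{Non-Affine-Maximizers: Three Examples}

The following examples explain the hypotheses of our theorems.

\begin{example}[One Dimension]\label{ex:median}\upshape
Let $A=\R$, $n=3$ and $V_i=\Q$. The median of the peaks is implementable with zero transfers. In an affine maximizer, an agent of positive weight who reports $-Mq_a$ drives the outcome to $a$ as $M \rightarrow \infty$, for any $a$ in the range. Under the median, no agent can move the outcome when the other two share a peak. So the median is not an affine maximizer. On $A=\R^2$, the coordinate-wise median gives the same conclusion for additively separable quadratics. Thus we also need valuations with cross terms.
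\end{example}

\begin{example}[Increasing Valuations]\label{ex:inc}\upshape
Let $A=[0,1]^2$ and $n=2$, and let valuations be increasing and concave with $v_i(0)=0$. Put $a=(\frac12,\frac12)$, $b=(1,\frac12)$ and $\delta_i=v_i(b)-v_i(a)$. Since $v_i(a) \ge v_i(b/2) \ge v_i(b)/2$, we have $\delta_i \le v_i(a)$. Choose $0$ if $v_1(a)^2+v_2(a)^2<1$. Otherwise choose $b$ if $\delta_1+\delta_2>2$, and $a$ if not.

To implement this rule, offer agent $i$ the following menu, where $j$ is the other agent. If $v_j(a)<1$, then $0$ is free and $a$ costs $\sqrt{1-v_j(a)^2}$. If $v_j(a) \ge 1$, then $0$ is unavailable and $a$ is free. In both cases $b$ costs $2-\delta_j$ more than $a$. An agent who strictly prefers $0$ to $a$ has $\delta_i<1<2-\delta_j$, and so does not want $b$. Hence the rule always selects a best item of the menu. Its range is not contained in a line. It is not an affine maximizer, because the boundary between $0$ and $a$ is a circular arc.
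\end{example}

\begin{example}[Monotonicity Is Not Enough]\label{ex:rot}\upshape
Let $A=\R^2$ and $V_i=\Q$, and let $J$ be the rotation by a right angle. Write the gradient of the average valuation as $\theta-Hx$, and let $f(v)=(H+J)^{-1}\theta$. Suppose one agent adds $w$ to his type, changing $H$ to $H'$ and the outcome from $x$ to $x'$. Evaluating $\nabla w$ at the midpoint of $x$ and $x'$ gives
\begin{align*}
w(x')-w(x) &= \tfrac{n}{2}\,(x'-x)^{\top}(H+H')(x'-x) \ge 0.
\end{align*}
So $f$ is onto and satisfies weak monotonicity and PAD. But its Jacobian with respect to the linear coefficients of any $v_i$ is not symmetric. So $f$ is not a gradient in these coefficients, and it is neither implementable nor an affine maximizer.
\end{example}

\section{An Induced Social Welfare Function}\label{sec:swf}

In this section all agents have the same convex type space $V$, and $f$ is implementable. A {\em triangle} is the convex hull of three functions, not necessarily distinct. We assume:

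\begin{itemize}
\item[(B)] For all triangles $T_1,\ldots,T_n \subseteq V$, every function in $V$ is bounded on $f(T_1 \times \cdots \times T_n)$.
\end{itemize}

This holds trivially if $A$ is compact, and we verify it for $V=\Q$ in the next section. For a profile $v$, let $D_v=\{u:v+u \in V^n\}$. This set is convex and contains $0$. We first show that $u \mapsto f(v+u)$ is implementable as a rule for a single agent.

\begin{prop}[Merging]\label{prop:merge}
For every profile $v$ there is a unique $W_v:D_v \rightarrow \R$ such that $W_v(0)=0$ and
\begin{align}\label{eq:W}
W_v(u') &\ge W_v(u)+(u'-u)(f(v+u)) \qquad \forall~u,u' \in D_v.
\end{align}
\end{prop}
\begin{proof}
Uniqueness follows from Fact \ref{fact:env}. For $u,u' \in D_v$ and $w=u'-u$, define
\begin{align*}
I(u,u') &= \int_0^1 w(f(v+u+tw))\,dt.
\end{align*}
Applying Lemma \ref{lem:wm} to one agent at a time shows that the integrand is non-decreasing. Hence $I(u,u') \ge w(f(v+u))$. Also $I(u',u)=-I(u,u')$. It suffices to prove that
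\begin{align}\label{eq:loop}
I(u_0,u_1)+I(u_1,u_2)+I(u_2,u_0) &= 0 \qquad \forall~u_0,u_1,u_2 \in D_v,
\end{align}
because $W_v(u)=I(0,u)$ then satisfies $W_v(u')-W_v(u)=I(u,u')$.

Let $w_k=u_k-u_0$ for $k=1,2$. Let $S=\{z \in \R^2_+:z_1+z_2 \le 1\}$, and $u(z)=u_0+z_1w_1+z_2w_2$. For $Z=(z^1,\ldots,z^n) \in S^n$, put
\begin{align*}
G(Z) &= (w_1(x),w_2(x)), \qquad \textrm{where}~x=f(v_1+u(z^1),\ldots,v_n+u(z^n)).
\end{align*}
By (B), $G$ is bounded. By Lemma \ref{lem:wm}, adding a vector $e$ to one $z^i$ does not decrease $e \cdot G$. The left side of (\ref{eq:loop}) is the integral of the field $z \mapsto G(z,\ldots,z)$ around $\partial S$.

\step{Step 1:} We establish some regularity of $G$. Fix $e \in \R^2 \setminus \{0\}$. Let $g=e \cdot G$, and let $g^*$ and $g_*$ be its upper and lower semicontinuous envelopes on $S^n$. Suppose $Z$ and $Z'=Z+t(e,\ldots,e)$ lie in $S^n$, where $t>0$. Take points $Y \rightarrow Z$ and $Y' \rightarrow Z'$ in $S^n$, and move from $Y$ to $Y'$ one agent at a time. Each increment is $te+o(1)$. Since $G$ is bounded, each move lowers $g$ by at most $o(1)$. Hence $g^*(Z) \le g_*(Z')$.

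So along any line parallel to $(e,\ldots,e)$, the open intervals $(g_*,g^*)$ are pairwise disjoint. Thus $g$, as a function on $S^n$, is continuous at all but countably many points of each such line. Its set of discontinuities is Borel, and so has measure zero by Fubini's theorem. Taking $e$ to be each unit vector shows that $G$ is Lebesgue measurable.

\step{Step 2:} Fix $i$ and $z^{-i}$. The utility of agent $i$ is a convex function of $z^i$ with bounded subgradient $G$. So it is Lipschitz, $G$ is its weak gradient, and
\begin{align}\label{eq:curl}
\partial G_1/\partial z^i_2 &= \partial G_2/\partial z^i_1
\end{align}
in the sense of distributions in $z^i$. Since $G$ is bounded and measurable, we may integrate over $z^{-i}$. Thus (\ref{eq:curl}) holds in the sense of distributions on the interior of $S^n$.

Let $G^{\epsilon}$ be the convolution of $G$ with a smooth probability density supported in the ball of radius $\epsilon$. At distance more than $\epsilon$ from the boundary, $G^{\epsilon}$ is smooth and satisfies (\ref{eq:curl}) for every $i$. Sum these $n$ identities. By the chain rule, the field $z \mapsto G^{\epsilon}(z,\ldots,z)$ has zero curl at all $z \in S$ at distance more than $\epsilon$ from $\partial S$.

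\step{Step 3:} Shrink $S$ about its centroid to a triangle $S_{\epsilon}$ inside this region, with $S_{\epsilon} \rightarrow S$ as $\epsilon \rightarrow 0$. By Green's theorem, the smoothed field has zero integral around $\partial S_{\epsilon}$. Each edge of $S_{\epsilon}$ is parallel to an edge of $S$, say with direction $e$. By Step 1, $e \cdot G^{\epsilon}$ on the former converges to $e \cdot G$ on the latter, except at countably many points. Bounded convergence gives (\ref{eq:loop}).
\end{proof}

We think of $W_v$ as the utility of the fictitious agent. His price schedule, with its sign reversed, will serve as a measure of social welfare.

\begin{defn}
The {\bf social welfare function induced by $f$} at the profile $v$ is
\begin{align*}
\Psi_v(a) &= \inf_{u \in D_v} \big[W_v(u)-u(a)\big] \in [-\infty,0], \qquad a \in A.
\end{align*}
\end{defn}

\begin{prop}[Rationalization and Invariance]\label{prop:swf}
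Let $v \in V^n$ and $u \in D_v$.
\begin{itemize}
\item[a)] $f(v+u)$ maximizes $\Psi_v+u$ over $A$, and the maximum is $W_v(u)$. In particular, $f(v)$ maximizes $\Psi_v$, and $\Psi_v(f(v))=0$.
\item[b)] $\Psi_{v+u}=\Psi_v+u-W_v(u)$.
\end{itemize}
\end{prop}
\begin{proof}
By definition, $\Psi_v(a)+u(a) \le W_v(u)$ for all $a$. For $a=f(v+u)$, inequality (\ref{eq:W}) says that the infimum defining $\Psi_v(a)$ is attained at $u$. This proves (a). For (b), note that $D_{v+u}=D_v-u$, and that $W_{v+u}(w)=W_v(u+w)-W_v(u)$ by uniqueness. Substitute this in the definition.
\end{proof}

\section{Properties of the Induced Social Welfare Function}\label{sec:prop}

We now fix an implementable $f:\Q^n \rightarrow A$, and denote its range by $A^f$. Every concave polynomial of degree at most two belongs to $D_v$. We begin by checking that Section \ref{sec:swf} applies, and that $\Psi_v$ is finite on $A^f$.

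\begin{lemma}\label{lem:bdd}
The function $f$ is locally bounded. Hence (B) holds.
\end{lemma}
\begin{proof}
Fix $v$, and choose $\epsilon>0$ with $v^0=v+2\epsilon q_0 \in \Q^n$. For all $v'$ close enough to $v$, the polynomials $w_i=v_i'-v_i^0$ satisfy
\begin{align*}
-3\epsilon|x|^2-1 \le w_i(x) \le -\epsilon|x|^2+1 \qquad \forall~x.
\end{align*}
Move from $v^0$ to $v'$ one agent at a time, and let $x_0,\ldots,x_n$ be the outcomes. By Lemma \ref{lem:wm}, $w_i(x_i) \ge w_i(x_{i-1})$, and so $|x_i|^2 \le 3|x_{i-1}|^2+2/\epsilon$. This bounds $f(v')=x_n$. Since a product of triangles is compact, (B) follows.
\end{proof}

\begin{lemma}\label{lem:finite}
For all $v \in \Q^n$ and $a \in A^f$, the value $\Psi_v(a)$ is finite and equals $\lim_{M \rightarrow \infty}W_v(-Mq_a)$.
\end{lemma}
\begin{proof}
Let $a=f(v^0)$ and $y_M=f(v-Mq_a)$. We first show that $|y_M-a|=O(1/M)$. Choose $B$ such that each $v_i-v_i^0$ differs from its value at $a$ by at most $B(r_a+r_a^2)$. Move from $v^0$ to $v-Mq_a$ one agent at a time, with outcomes $a=x_0,x_1,\ldots,x_n=y_M$, and put $\rho_i=M|x_i-a|$. For $M \ge 2B$, Lemma \ref{lem:wm} gives
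\begin{align*}
\rho_i^2-2B\rho_i &\le 3\rho_{i-1}^2+2B\rho_{i-1}.
\end{align*}
Since $\rho_0=0$, it follows that $\rho_n$ is bounded independently of $M$.

By Fact \ref{fact:env}, $W_v(-Mq_a)=-\int_0^M|y_t-a|^2\,dt$. The integrand is monotone and $O(t^{-2})$, so this expression has a finite limit $L$. By the definition of $\Psi_v$, we have $\Psi_v(a) \le L$. Conversely, for every $u \in D_v$, inequality (\ref{eq:W}) gives $W_v(u) \ge W_v(-Mq_a)+u(y_M)$. Letting $M \rightarrow \infty$, we get $W_v(u)-u(a) \ge L$.
\end{proof}

For distinct $a,b \in A^f$, define $\Delta_v(a,b)=\Psi_v(b)-\Psi_v(a)$. The next result is a Pareto property of these comparisons.

\begin{prop}[Monotonicity along Segments]\label{prop:mono}
Let $a,b \in A^f$ be distinct, and let $\gamma(t)=a+t(b-a)$. If $(v_i'-v_i) \circ \gamma$ is non-decreasing on $[0,1]$ for every $i$, then $\Delta_{v'}(a,b) \ge \Delta_v(a,b)$.
\end{prop}
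\begin{proof}
Let $\ell=|b-a|^2$. Let $\gamma(\tau(x))$ be the orthogonal projection of $x$ on the line through $a$ and $b$, and let $\delta(x)=|x-\gamma(\tau(x))|^2/\ell$. Then $\tau$ is affine, $\delta$ is a convex quadratic, and
\begin{align*}
\tau^2+\delta=q_a/\ell, \qquad (\tau-1)^2+\delta=q_b/\ell.
\end{align*}
By Proposition \ref{prop:swf}(b), replacing $v'$ by $v'+\epsilon\tau$ adds $\epsilon$ to $\Delta_{v'}(a,b)$. So we may assume that each $(v_i'-v_i) \circ \gamma$ has a strictly positive derivative on $[0,1]$. It then suffices to treat the case in which only one agent changes his type, by such a polynomial $w$. Choose $\eta>0$ such that $(w \circ \gamma)' \ge \eta$ on $[-\eta,1+\eta]$. Let $B$ bound $|\Psi_v|$ and $|\Psi_{v'}|$ at $a$ and $b$.

\step{Step 1:} We make the outcome travel from $a$ to $b$ close to the segment. For $M \ge K \ge B/\eta^2$, $K>0$ and $s \in [0,1]$, let
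\begin{align*}
u_s=-K\tau^2-M\delta+2Ks\tau, \qquad x_s=f(v+u_s), \qquad x_s'=f(v'+u_s).
\end{align*}
The point $x_s$ maximizes $\Psi_v+u_s$, and $\Psi_v \le 0$. Comparing $x_s$ with $a$ and $b$ gives
\begin{align*}
K(\tau(x_s)-s)^2+M\delta(x_s) &\le B+K\min(s,1-s)^2.
\end{align*}
Hence $\tau(x_s) \in [-\eta,1+\eta]$ and $\delta(x_s) \le (B+K)/M$. The same bounds hold for $x_s'$.

\step{Step 2:} Fix $K$ and let $M \rightarrow \infty$. By Lemma \ref{lem:wm}, $w(x_s') \ge w(x_s)$. The polynomial $w$ is Lipschitz on bounded sets, so Step 1 gives $w(\gamma(\tau(x_s'))) \ge w(\gamma(\tau(x_s)))-o(1)$. By the choice of $\eta$, we get $\tau(x_s') \ge \tau(x_s)-o(1)$, uniformly in $s$. Fact \ref{fact:env} gives $W_v(u_1)-W_v(u_0)=2K\int_0^1\tau(x_s)\,ds$, and likewise for $v'$. Therefore
\begin{align}\label{eq:cmp}
W_{v'}(u_1)-W_{v'}(u_0) &\ge W_v(u_1)-W_v(u_0)-o(1).
\end{align}

\step{Step 3:} We have $u_0 \le -Kq_a/\ell$ with equality at $a$, and $u_1-K \le -Kq_b/\ell$ with equality at $b$. By Proposition \ref{prop:swf}(a),
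\begin{align*}
\Psi_v(a) \le W_v(u_0) \le W_v(-Kq_a/\ell), \qquad \Psi_v(b) \le W_v(u_1)-K \le W_v(-Kq_b/\ell).
\end{align*}
By Lemma \ref{lem:finite}, $W_v(u_1)-W_v(u_0)-K$ tends to $\Delta_v(a,b)$ as $K \rightarrow \infty$, uniformly in $M \ge K$. The same is true of $v'$. Letting first $M$ and then $K$ tend to infinity in (\ref{eq:cmp}) completes the proof.
\end{proof}

So far the dimension of the range has played no role. It enters in the next two results.

\begin{prop}[Binary Independence]\label{prop:bi}
Suppose $A^f$ is not contained in a line. For distinct $a,b \in A^f$, there is a function $\phi_{ab}:\R^n \rightarrow \R$ such that $\Delta_v(a,b)=\phi_{ab}(v(b)-v(a))$ for all $v \in \Q^n$.
\end{prop}
\begin{proof}
Apply Proposition \ref{prop:mono} in both directions. It shows that $\Delta_v(a,b)$ depends only on the restrictions of the $v_i$ to the segment $[a,b]$, up to additive constants. These restrictions have the form
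\begin{align*}
v_i(\gamma(t)) &= v_i(a)+s_it+h_it(1-t),
\end{align*}
where $s=v(b)-v(a)$ and $h \in \R^n_{++}$. Every such pair $(s,h)$ arises from some profile. So $\Delta_v(a,b)$ is a function of $(s,h)$, and we must show that it does not depend on $h$.

Choose $c \in A^f$ off the line through $a$ and $b$. Let $\alpha$ and $\beta$ be affine functions with
\begin{align*}
\alpha(a)=\beta(b)=1, \qquad \alpha(b)=\alpha(c)=\beta(a)=\beta(c)=0.
\end{align*}
The product $\alpha\beta$ vanishes on $[a,c]$ and on $[c,b]$, and equals $t(1-t)$ at $\gamma(t)$. For small $\epsilon \in \R^n$, add $\epsilon_i\alpha\beta$ to each $v_i$. The new profile lies in $\Q^n$ because $\Q$ is open. This operation leaves $\Delta(a,c)$ and $\Delta(c,b)$ unchanged, and hence also their sum $\Delta(a,b)$. But it replaces $(s,h)$ by $(s,h+\epsilon)$. So $\Delta(a,b)$ is locally constant in $h$. As $\R^n_{++}$ is connected, it is constant in $h$.
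\end{proof}

We next find the translation that makes these comparisons neutral. Let $v^*$ be the profile in which every agent has type $-q_0$, and define
\begin{align}\label{eq:kappa}
\kappa(a) &= -q_0(a)-\Psi_{v^*}(a), \qquad a \in A^f.
\end{align}

\begin{prop}[Neutrality and Representation]\label{prop:rep}
Suppose $A^f$ is not contained in a line. There is a weight vector $\lambda$ such that, for all $v \in \Q^n$ and $a,b \in A^f$,
\begin{align*}
\Psi_v(b)-\Psi_v(a) &= \big[\lambda \cdot v(b)-\kappa(b)\big]-\big[\lambda \cdot v(a)-\kappa(a)\big].
\end{align*}
\end{prop}
\begin{proof}
Add affine functions to the valuations. Proposition \ref{prop:mono} then shows that $\phi_{ab}$ is non-decreasing, and Proposition \ref{prop:swf}(b) shows that $\phi_{ab}(s+t\one)=\phi_{ab}(s)+t$. Evaluating at $v^*$, we obtain $\phi_{ab}(0)=\kappa(a)-\kappa(b)$. Put $g_{ab}=\phi_{ab}-\phi_{ab}(0)$.

Let $a,b,c \in A^f$ be non-collinear. By adding affine functions, we can give $v(b)-v(a)$ and $v(c)-v(b)$ any values $s,s' \in \R^n$. Since $\Delta_v(a,b)+\Delta_v(b,c)=\Delta_v(a,c)$,
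\begin{align*}
g_{ab}(s)+g_{bc}(s') &= g_{ac}(s+s') \qquad \forall~s,s' \in \R^n.
\end{align*}
Setting $s'=0$ and then $s=0$ shows that $g_{ab}=g_{ac}=g_{bc}$, and so this function is additive. Every pair of distinct points of $A^f$ lies in a non-collinear triple. Hence every $g_{ab}$ is additive, and $g_{ba}(s)=-g_{ab}(-s)=g_{ab}(s)$.

If $a,b,b'$ are distinct and collinear, choose $c \in A^f$ off their line. Then $g_{ab}=g_{ac}=g_{ab'}$. So in all cases $g_{ab}$ does not depend on $b$. By symmetry it does not depend on $a$ either. The common function $g$ is additive and non-decreasing, so it is linear with non-negative coefficients. Finally, $g(\one)=1$ shows that the coefficients sum to one.
\end{proof}

In the language of \cite{MS12}, the relation $g(x-y) \ge 0$ is a social welfare ordering on $\R^n$. At every profile, $f$ selects an alternative whose translated utility vector $v(a)-\kappa(a)\one$ is best for this ordering.

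\section{Concave Domains}

We can now prove the main result.

\begin{theorem}\label{theo:main}
Let $A \subseteq \R^d$. For each $i$, let $V_i$ be a set of continuous functions on $A$ that contains the restriction to $A$ of every strictly concave quadratic. If $f$ is implementable and its range is not contained in a line, then $f$ is an affine maximizer. The function $\kappa$ can be taken to be lower semicontinuous.
\end{theorem}
\begin{proof}
Let $A^f$ be the range of the restriction of $f$ to $\Q^n$. By Lemma \ref{lem:dense} in Appendix A, the range of $f$ lies in the closure of $A^f$. So $A^f$ is not contained in a line. By Propositions \ref{prop:swf}(a) and \ref{prop:rep}, $f(v)$ maximizes $\lambda \cdot v-\kappa$ over $A^f$ for every $v \in \Q^n$.

Set $\kappa=+\infty$ on $A \setminus A^f$, and then replace $\kappa$ by its lower semicontinuous envelope on $A$. Since $\lambda \cdot v$ is continuous, this does not change the supremum of $\lambda \cdot v-\kappa$. In particular $\kappa>-\infty$. The supremum is still attained at $f(v)$, because $\kappa$ has not increased there. This proves the theorem on $\Q^n$. Lemma \ref{lem:ext} in Appendix A extends it to all profiles.
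\end{proof}

\subsection{Discussions}

\noindent {\sc Roberts' theorem is a special case.} Place $m \ge 3$ alternatives at affinely independent points of $\R^{m-1}$. Every function on these points is the restriction of a strictly concave quadratic, and no three of the points are collinear.

\step{Dividing a budget.} Suppose a fixed budget is divided among $d \ge 3$ projects, so that $A$ is the unit simplex. Any $u \in \Q$ agrees on $A$ with $u+K(\sum_k x_k-1)$, which is increasing on $[0,1]^d$ for large $K$. So in this model Theorem \ref{theo:main} also applies to increasing concave valuations.

\step{Anonymity and unanimity give efficiency.} Suppose the agents have a common type space. Call $f$ {\bf anonymous} if permuting the types does not change the outcome. Call it {\bf unanimous} if $f(u,\ldots,u)$ maximizes $u$ over $A$ for every type $u$.

\begin{cor}\label{cor:eff}
In Theorem \ref{theo:main}, the weights can be taken equal if $f$ is anonymous, and $\kappa$ can be taken to be zero if $f$ is unanimous. If $f$ is both, it is efficient.
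\end{cor}
\begin{proof}
If $f$ is anonymous, permuting $v$ changes neither $W_v$ nor $\Psi_v$. So the weights in Proposition \ref{prop:rep} are equal. If $f$ is unanimous, then $A^f=A$. Uniqueness in Proposition \ref{prop:merge} gives $W_{v^*}(u)=\max_A(u-q_0)-\max_A(-q_0)$. By Lemma \ref{lem:finite}, $\Psi_{v^*}=-q_0-\max_A(-q_0)$. So the function $\kappa$ in (\ref{eq:kappa}) is constant.
\end{proof}

\noindent {\sc Budget balance excludes an agent.} With one public good and a linear cost, one can split the cost equally and provide the smallest quantity demanded. This mechanism is strategy-proof, anonymous and budget balanced \cite{Moulin94,Serizawa99}. It has no counterpart with a range of higher dimension.

\begin{cor}\label{cor:bb}
In Theorem \ref{theo:main}, let $n \ge 2$, and let $C:A \rightarrow \R$ be a cost function that is bounded on bounded sets. If $f$ is implemented by transfers with $\sum_i p_i(v)=-C(f(v))$ for all $v$, then some agent has weight zero. In particular, $f$ is not anonymous.
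\end{cor}

The proof is in Appendix B. Nath and Sandholm \cite{NS19} obtained such a conclusion for neutral mechanisms with finitely many alternatives. For efficient rules, the failure of budget balance is classical \cite{Walker80}.

\section{Open Interval Domains of Marginal Values}

The proof of Theorem \ref{theo:main} uses valuations that fall steeply in every direction. These are not available if more of a good is always better, or if marginal values are bounded. Example \ref{ex:inc} shows that the theorem can then fail. In \cite{MS12}, neutrality restores the characterization on bounded domains. In this section unanimity plays that role.

Let $A=[0,1]^d$ with $d \ge 2$. Let $\Gamma=\prod_{k=1}^d(\alpha_k,\beta_k)$, where $-\infty \le \alpha_k<0<\beta_k \le \infty$. Let $V(\Gamma)$ be the set of concave functions on $\R^d$ whose supergradients all lie in some compact subset of $\Gamma$. This set is convex and (B) holds, so Section \ref{sec:swf} applies.

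For instance, suppose that the goods have positive unit costs $c=(c_1,\ldots,c_d)$, and that agent $i$ has an increasing concave benefit function $b_i$, with marginal benefits bounded away from zero and infinity. The net valuations $b_i(x)-c \cdot x/n$ form the domain $V(\Gamma)$ with $\alpha_k=-c_k/n$ and $\beta_k=\infty$. Unanimity then says that provision is efficient whenever the agents are identical.

Fix an implementable and unanimous $f:V(\Gamma)^n \rightarrow A$. We identify a vector in $\Gamma$ with the linear valuation having that gradient, and define
\begin{align*}
Z &= \{g \in \Gamma^n:\Psi_g~\textrm{is constant on}~A\}.
\end{align*}
By unanimity and uniqueness in Proposition \ref{prop:merge}, $W_0(u)=\max_A u$. Hence $\Psi_0=0$ and $0 \in Z$. If $g \in Z$, then $\Psi_g=0$, and Proposition \ref{prop:swf}(a) gives
\begin{align}\label{eq:pull}
f(g-\delta r_a) &= a \qquad \textrm{for all}~a \in A~\textrm{and all small}~\delta>0.
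\end{align}

\begin{prop}[Local Representation]\label{prop:local}
Let $g \in Z$, and suppose that $\Gamma$ contains the closed ball of radius $7\epsilon>0$ about each $g_i$. There is a weight vector $\mu$ with the following property. If all entries of $h \in (\R^d)^n$ are less than $\epsilon/d$ in absolute value, then $\Psi_{g+h}(x)-(\sum_i \mu_ih_i) \cdot x$ is constant on $A$.
\end{prop}
\begin{proof}
Here $g+h=(g_1+h_1,\ldots,g_n+h_n)$. Let $\mathcal{H}=\{h:|h_i|<\epsilon~\forall~i\}$, and write $\psi_h=\Psi_{g+h}$. For $h \in \mathcal{H}$, every concave $6\epsilon$-Lipschitz function belongs to $D_{g+h}$.

\step{Step 1:} We show that $\psi_h$ is finite and $\epsilon$-Lipschitz for $h \in \mathcal{H}$. For small $\delta>0$, each function $h_i-(\epsilon-\delta)r_a$ has its unique maximum at $a$. By (\ref{eq:pull}) and PAD, $f(g+h-\epsilon r_a)=a$. Proposition \ref{prop:swf}(a) gives $\psi_h(a) \ge \psi_h(b)-\epsilon|a-b|$ for all $a,b \in A$. Since $\psi_h$ vanishes at $f(g+h)$, the claim follows.

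\step{Step 2:} Let $a,b \in A$ be distinct, and let $e=(b-a)/|b-a|$. Suppose $h,h' \in \mathcal{H}$ and $(h_i'-h_i) \cdot e \ge 0$ for all $i$. We show that
\begin{align}\label{eq:mono2}
\psi_{h'}(b)-\psi_{h'}(a) &\ge \psi_h(b)-\psi_h(a).
\end{align}
By Proposition \ref{prop:swf}(b), we may add a small multiple of $e$ to every $h_i'$, and so assume $(h_i'-h_i) \cdot e>0$. For $|\sigma| \le 2\epsilon$, let
\begin{align*}
u_{\sigma}(x) &= \sigma e \cdot x-4\epsilon\,\mathrm{dist}(x,[a,b]).
\end{align*}
By Step 1, all maximizers of $\psi_h+u_{\sigma}$ lie on $[a,b]$. The maximizer is $a$ for $\sigma=-2\epsilon$, and $b$ for $\sigma=2\epsilon$. By Proposition \ref{prop:swf}(a) and Fact \ref{fact:env},
\begin{align*}
\psi_h(b)-\psi_h(a)+2\epsilon\, e \cdot (a+b) &= \int_{-2\epsilon}^{2\epsilon} e \cdot f(g+h+u_{\sigma})\,d\sigma.
\end{align*}
Move from $h$ to $h'$ one agent at a time. All intermediate profiles lie in $\mathcal{H}$, so the outcomes stay on $[a,b]$. By Lemma \ref{lem:wm}, the integrand never decreases. This proves (\ref{eq:mono2}). Applying it in both directions gives:

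\begin{itemize}
\item[$(*)$] If $h,h' \in \mathcal{H}$ and every $h_i'-h_i$ is orthogonal to $e$, then $\psi_{h'}-\psi_h$ is constant on each segment of $A$ parallel to $e$.
\end{itemize}

\step{Step 3:} Let $e_1,\ldots,e_d$ be the unit vectors, and let $\mathcal{S}=(-\epsilon/d,\epsilon/d)^n$. For $s \in \mathcal{S}$, write $se_k=(s_1e_k,\ldots,s_ne_k)$. Since $\psi_0=0$, property $(*)$ shows that $\psi_{se_k}(x)$ depends only on $x_k$. Put $m_k(t,s)=\psi_{se_k}(te_k)-\psi_{se_k}(0)$.

Let $h=\sum_k s^ke_k$ with $s^1,\ldots,s^d \in \mathcal{S}$. Go from $0$ to $x$ one coordinate at a time, and on the $k$th leg compare $h$ with $s^ke_k$ using $(*)$. This gives
\begin{align}\label{eq:sep}
\psi_h(x)-\psi_h(0) &= \sum_k m_k(x_k,s^k).
\end{align}

For $k \ne l$, take $h=se_k+se_l$. By $(*)$, $\psi_h$ is constant in the direction $e_k-e_l$. So for $t,t' \ge 0$ with $t+t' \le 1$,
\begin{align*}
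m_k(t,s)+m_l(t',s) &= m_k(t+t',s)=m_l(t+t',s).
\end{align*}
These functions are continuous in $t$ by Step 1. Hence $m_k(t,s)=t\,m(s)$, for a function $m$ that does not depend on $k$.

Next, suppose $s,s',s+s' \in \mathcal{S}$. The profiles $se_1+s'e_2$ and $(s+s')e_1$ differ by vectors orthogonal to $e_1+e_2$. Applying $(*)$ and (\ref{eq:sep}) to the segment from $0$ to $e_1+e_2$ gives $m(s)+m(s')=m(s+s')$. The function $m$ is non-decreasing by (\ref{eq:mono2}), and $m(t\one)=t$ by Proposition \ref{prop:swf}(b). A monotone function that is additive on a cube centered at the origin is linear. So $m(s)=\mu \cdot s$ for a weight vector $\mu$, and (\ref{eq:sep}) completes the proof.
\end{proof}

\begin{theorem}\label{theo:interval}
Let $A=[0,1]^d$ with $d \ge 2$. Every implementable and unanimous social choice function $f:V(\Gamma)^n \rightarrow A$ is a weighted welfare maximizer. If $f$ is also anonymous, it is efficient.
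\end{theorem}
\begin{proof}
Let $\lambda$ be the weight vector given by Proposition \ref{prop:local} at $0 \in Z$. If $f$ is anonymous, then $\Psi_h$ is unchanged by permuting $h$, and so these weights are equal.

\step{Step 1:} We show that every $g \in \Gamma^n$ with $\sum_i \lambda_ig_i=0$ belongs to $Z$. The segment from $0$ to $g$ is a compact subset of $\Gamma^n$, so a single $\epsilon$ meets the ball condition of Proposition \ref{prop:local} along all of it. Choose an integer $L$ such that all entries of $h=g/L$ are less than $\epsilon/d$ in absolute value. Then $0 \in Z$, and $h \in Z$ by the choice of $\lambda$.

Suppose $(j-1)h$ and $jh$ belong to $Z$, where $1 \le j<L$. Let $\mu$ be the weight vector at $jh$. Since $jh-h \in Z$, we have $\sum_i \mu_ih_i=0$. Therefore $jh+h \in Z$. By induction, $g \in Z$.

\step{Step 2:} Let $v$ be any profile, and let $y$ maximize $\lambda \cdot v$ over $A$. We show that $y$ maximizes $\Psi_v$. By the optimality condition for concave functions, there are supergradients $g_i \in \Gamma$ of $v_i$ at $y$ such that $\nu=\sum_i \lambda_ig_i$ is normal to $A$ at $y$. That is, $\nu_k>0$ only if $y_k=1$, and $\nu_k<0$ only if $y_k=0$.

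For each $k$ with $\nu_k>0$, multiply the positive entries among $g_{1k},\ldots,g_{nk}$ by a common factor in $[0,1]$, chosen so that the weighted sum of all $n$ entries becomes zero. If $\nu_k<0$, do the same with the negative entries. The resulting profile $g'$ lies in $\Gamma^n$, and so in $Z$ by Step 1.

Both $v_i-g_i$ and $g_i-g_i'$ are maximized over $A$ at $y$. Hence so is $v_i-g_i'$. For small $\delta>0$, (\ref{eq:pull}) gives $f(g'-\delta r_y)=y$, and then PAD gives $f(v-2\delta r_y)=y$. By Proposition \ref{prop:swf}(a), $y$ maximizes $\Psi_v-2\delta r_y$. Now let $\delta \rightarrow 0$.

\step{Step 3:} Let $Y$ be the compact convex set of maximizers of $\lambda \cdot v$ over $A$. Assume for contradiction that $x=f(v) \notin Y$. Choose a linear function $\ell$ with $\ell(x)>\max_Y \ell$. For small $t>0$, the profile $v+t\ell$ is in the domain. Let $y_t$ maximize $\lambda \cdot v+t\ell$ over $A$. By Step 2 and Proposition \ref{prop:swf}(b), $y_t$ maximizes $\Psi_v+t\ell$. Since $x$ maximizes $\Psi_v$, we get $\ell(y_t) \ge \ell(x)$. But every limit point of $y_t$ as $t \rightarrow 0$ lies in $Y$. This is a contradiction.
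\end{proof}

\section{Conclusion}

Concavity of valuations leaves room for rules other than affine maximizers when the decision is one-dimensional. We have shown that, once the concave quadratics are admissible, it leaves no such room in any other case. The dividing line is the one that Zhou found for economies without money, with affine maximizers in place of dictatorships. When marginal values are restricted to open intervals, unanimity yields weighted welfare maximization. In both cases the social welfare ordering of Mishra and Sen can be recovered, although no two alternatives need ever tie, because agents whose valuations move together act like a single truthful agent.

We have not classified the rules whose range lies in a line. Nor do we know whether unanimity in Theorem \ref{theo:interval} can be weakened to the requirement that $f$ be onto, if the conclusion is weakened to affine maximization.

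\section*{Appendix A}

Here we pass from quadratic to arbitrary continuous valuations. The type spaces are as in Theorem \ref{theo:main}, and $p$ implements $f$.

\begin{lemma}\label{lem:dense}
Let $x=f(v)$ and $y_M=f(-Mq_x,v_{-i})$. Then $y_M \rightarrow x$ as $M \rightarrow \infty$. Consequently, the range of $f$ lies in the closure of $f(\Q^n)$.
\end{lemma}
\begin{proof}
Let $U(u)$ be the utility of agent $i$ with type $u$ when the others report $v_{-i}$. Type $-Mq_x$ can report $v_i$, so $U(-Mq_x) \ge p_i(v)$. By (\ref{eq:sub}), $U(-q_x) \ge U(-Mq_x)+(M-1)q_x(y_M)$. Hence $(M-1)q_x(y_M)$ is bounded above, and $y_M \rightarrow x$. Thus restricting one agent to $\Q$ does not change the closure of the range. Restrict the agents one after another.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $\lambda$ be a weight vector, and let $\kappa:A \rightarrow \R \cup \{+\infty\}$ be lower semicontinuous. Suppose that for every $v \in \Q^n$, the alternative $f(v)$ maximizes $\lambda \cdot v-\kappa$ over $A$ and has finite $\kappa$. Then the same holds for every profile.
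\end{lemma}
\begin{proof}
We enlarge the type spaces one agent at a time. So fix $i$ and $v_{-i}$, and assume the conclusion at $(u,v_{-i})$ for all $u \in \Q$. Let $v_i \in V_i$, and let $x$, $y_M$ and $U$ be as in Lemma \ref{lem:dense} and its proof. The function $\theta=\sum_{j \ne i}\lambda_jv_j-\kappa$ is upper semicontinuous.

\step{Case 1:} Suppose $\lambda_i=0$. Each $y_M$ maximizes $\theta$, and $y_M \rightarrow x$. So $x$ maximizes $\theta$.

\step{Case 2:} Suppose $\lambda_i>0$, and put $\chi=\theta/\lambda_i$. On $\Q$, both $U$ and $\Phi(u)=\max_A(u+\chi)$ satisfy (\ref{eq:sub}) for the rule $f(\cdot,v_{-i})$. By Fact \ref{fact:env}, $U=\Phi+h$ for a constant $h$. So a quadratic type that obtains the alternative $y$ receives the transfer $\chi(y)+h$. In particular,
\begin{align*}
p_i(v) \le U(-Mq_x) \le \chi(y_M)+h.
\end{align*}
Upper semicontinuity gives $p_i(v) \le \chi(x)+h$. Hence $\kappa(x)$ is finite.

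Now take any $a \in A$ with $\chi(a)$ finite, and let $z_M=f(-Mq_a,v_{-i})$. Since $z_M$ maximizes $\chi-Mq_a$,
\begin{align*}
\chi(a)+Mq_a(z_M) \le \chi(z_M) \le \Phi(-q_a)+q_a(z_M).
\end{align*}
So $z_M \rightarrow a$ and $\chi(z_M) \ge \chi(a)$. Type $v_i$ does not gain by reporting $-Mq_a$. Therefore
\begin{align*}
v_i(x)+\chi(x)+h \ge v_i(x)+p_i(v) \ge v_i(z_M)+\chi(a)+h.
\end{align*}
By continuity of $v_i$, we get $v_i(x)+\chi(x) \ge v_i(a)+\chi(a)$, as required.
\end{proof}

\section*{Appendix B}

\noindent {\sc Proof of Corollary \ref{cor:bb}}

\medskip
\begin{proof}
Restrict attention to $\Q^n$, and assume for contradiction that every $\lambda_i$ is positive. Let $\Phi(v)=\max_A(\lambda \cdot v-\kappa)$ and $\Lambda=\sum_i 1/\lambda_i$. By Fact \ref{fact:env}, the utility of agent $i$ is $\Phi(v)/\lambda_i+h_i(v_{-i})$ for some function $h_i$. Summing over agents and using budget balance,
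\begin{align*}
E(v) := \sum_i v_i(f(v))-C(f(v))-\Lambda\Phi(v) = \sum_i h_i(v_{-i}).
\end{align*}
Give each agent an {\em idle} and an {\em active} type, and let $v^T$ be the profile in which $T \subseteq N$ is the set of active agents. Since $h_i$ does not depend on $v_i$,
\begin{align}\label{eq:alt}
\sum_{T \subseteq N}(-1)^{|T|}E(v^T) &= 0.
\end{align}
This is the usual test for budget balance of Groves transfers; see \cite{Walker80}. Choose distinct $a,b \in A^f$. Let every idle type be $-q_0$. Let the active type be $-q_0-Mq_a$ for agent $1$, and $-q_0-Kq_b$ for every other agent.

We use the following observation. Fix a profile $v \in \Q^n$, and let a non-empty set of agents, of total weight $\omega$, each add $-Kq_b$ to their types. The function $\theta=\lambda \cdot v-\kappa$ is upper semicontinuous, bounded above, and finite at $b$. The outcome $x_K$ satisfies $\omega Kq_b(x_K) \le \theta(x_K)-\theta(b)$. As $K \rightarrow \infty$, it follows first that $x_K \rightarrow b$, and then that $Kq_b(x_K) \rightarrow 0$ and $\theta(x_K) \rightarrow \theta(b)$. So the value of $E$ is
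\begin{align*}
\sum_i v_i(b)-\Lambda\theta(b)-C(x_K)+o(1).
\end{align*}
The same holds with $a$ and $M$ in place of $b$ and $K$.

Take $M$ large, and then $K$ large depending on $M$. If $T$ contains agent $1$ and at least one other agent, the observation gives
\begin{align*}
E(v^T) &= (\Lambda\lambda_1-1)M|a-b|^2+O(1),
\end{align*}
where $O(1)$ is bounded independently of $M$. For every other $T$ we have $E(v^T)=O(1)$. The signs $(-1)^{|T|}$ of the sets of the first kind sum to $1$. So the left side of (\ref{eq:alt}) is $(\Lambda\lambda_1-1)M|a-b|^2+O(1)$. Since $n \ge 2$, we have $\Lambda\lambda_1>1$, and this contradicts (\ref{eq:alt}) for large $M$.

The last assertion follows from Corollary \ref{cor:eff}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK14} A.~Archer and R.~Kleinberg. Truthful germs are contagious: A local-to-global characterization of truthfulness. {\em Games and Economic Behavior}, 86, 2014.

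\bibitem{BP90} S.~Barber\`{a} and B.~Peleg. Strategy-proof voting schemes with continuous preferences. {\em Social Choice and Welfare}, 7, 1990.

\bibitem{CMT13} J.~C. Carbajal, A.~McLennan, and R.~Tourky. Truthful implementation and preference aggregation in restricted domains. {\em Journal of Economic Theory}, 148:1074--1101, 2013.

\bibitem{Clarke71} E.~Clarke. Multipart pricing of public goods. {\em Public Choice}, 11, 1971.

\bibitem{Dobzinski09} S.~Dobzinski and N.~Nisan. A modular approach to Roberts' theorem. In {\em Symposium on Algorithmic Game Theory}, 2009.

\bibitem{Gibbard73} A.~Gibbard. Manipulation of voting schemes: A general result. {\em Econometrica}, 41, 1973.

\bibitem{Groves73} T.~Groves. Incentives in teams. {\em Econometrica}, 41, 1973.

\bibitem{GL75} T.~Groves and M.~Loeb. Incentives and public inputs. {\em Journal of Public Economics}, 4, 1975.

\bibitem{Holmstrom79} B.~Holmstr\"{o}m. Groves' scheme on restricted domains. {\em Econometrica}, 47, 1979.

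\bibitem{Jehiel08} P.~Jehiel, M.~Meyer-ter-Vehn, and B.~Moldovanu. Ex-post implementation and preference aggregation via potentials. {\em Economic Theory}, 37, 2008.

\bibitem{JMS99} P.~Jehiel, B.~Moldovanu, and E.~Stacchetti. Multidimensional mechanism design for auctions with externalities. {\em Journal of Economic Theory}, 85, 1999.

\bibitem{Lavi09} R.~Lavi, A.~Mu'alem, and N.~Nisan. Two simplified proofs for Roberts' theorem. {\em Social Choice and Welfare}, 32, 2009.

\bibitem{MMP18} H.~Ma, R.~Meir, and D.~C. Parkes. Social choice with non quasi-linear utilities. In {\em ACM Conference on Economics and Computation}, 2018. arXiv:1804.02268.

\bibitem{MS12} D.~Mishra and A.~Sen. Roberts' theorem with neutrality: A social welfare ordering approach. {\em Games and Economic Behavior}, 75, 2012. arXiv:1003.1550.

\bibitem{Moulin80} H.~Moulin. On strategy-proofness and single peakedness. {\em Public Choice}, 35, 1980.

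\bibitem{Moulin94} H.~Moulin. Serial cost-sharing of excludable public goods. {\em Review of Economic Studies}, 61, 1994.

\bibitem{NS19} S.~Nath and T.~Sandholm. Efficiency and budget balance in general quasi-linear domains. {\em Games and Economic Behavior}, 113, 2019. arXiv:1610.01443.

\bibitem{NS15} S.~Nath and A.~Sen. Affine maximizers in domains with selfish valuations. {\em ACM Transactions on Economics and Computation}, 3, 2015.

\bibitem{Roberts79} K.~Roberts. The characterization of implementable choice rules. In J.-J. Laffont, editor, {\em Aggregation and Revelation of Preferences}. North-Holland, 1979.

\bibitem{Rochet87} J.-C. Rochet. A necessary and sufficient condition for rationalizability in a quasi-linear context. {\em Journal of Mathematical Economics}, 16, 1987.

\bibitem{Satter75} M.~Satterthwaite. Strategy-proofness and Arrow's conditions. {\em Journal of Economic Theory}, 10, 1975.

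\bibitem{Serizawa99} S.~Serizawa. Strategy-proof and symmetric social choice functions for public good economies. {\em Econometrica}, 67, 1999.

\bibitem{Vickrey61} W.~Vickrey. Counterspeculation, auctions, and competitive sealed tenders. {\em Journal of Finance}, 16, 1961.

\bibitem{Walker80} M.~Walker. On the nonexistence of a dominant strategy mechanism for making optimal public decisions. {\em Econometrica}, 48, 1980.

\bibitem{Zhou91} L.~Zhou. Impossibility of strategy-proof mechanisms in economies with pure public goods. {\em Review of Economic Studies}, 58, 1991.

\end{thebibliography}

\end{document}
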